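\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Maximally Recoverable Codes over Smaller Fields, with Order-Optimal Field Size for Three Global Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearized Reed-Solomon codes give maximally recoverable (partial MDS) codes of length $n$, with $m$ repair sets and $h$ global parities, over fields of size $O(\max\{n/m,m\}^h)$. We give two explicit constructions over smaller fields. For $h=3$ and any fixed $m\geq 3$, the field size drops from $O(n^3)$ to $O(n^2)$, which is order-optimal. For $h=3$ and arbitrary $m$ it is $O(n^{24/11})$. For every $h\geq 3$ we gain a polynomial factor once $m\geq (n/m)^{\lfloor h/2\rfloor+1}$. We also prove that two repair sets already force a superlinear field size when $h\geq 3$.
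\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{n} erasure code in a distributed storage system must survive the rare loss of many nodes, and it must repair the frequent loss of one or two nodes cheaply. Locally repairable codes (LRCs)~\cite{GHSY,PKLK} are designed for both tasks. In the form studied here, the $n$ code symbols are split into $m$ repair sets of size $N=r+\delta-1$. Each repair set has $\delta-1$ local parity checks, and $h$ global parity checks involve all the symbols. At best, such a code corrects $\delta-1$ erasures in every repair set together with any $h$ further erasures. Codes that achieve this are called \emph{maximally recoverable} (MR)~\cite{GHJY} or \emph{partial MDS}~\cite{BHH}. They exist over all sufficiently large fields, and the main question is how small the field can be. In asymptotic statements, $h$ and $\delta\geq 2$ are constants.

A field of size $O(N)$ suffices for $h=1$~\cite{BHH}. Gopi, Guruswami, and Yekhanin~\cite{GGY} obtained $O(n)$ for $h=2$ and $O(n^3)$ for $h=3$. For general $h$, Gabrys \emph{et al.}~\cite{GYBS} obtained $O(\max\{m,N^{h+\delta-1}\}^h)$. Mart\'inez-Pe\~nas and Kschischang~\cite{MK} then used linearized Reed-Solomon codes~\cite{MP18} to obtain $(O(\max\{N,m\}))^r$. Building on that work, Cai, Miao, Schwartz, and Tang~\cite{CMST}, and independently Gopi and Guruswami~\cite{GG}, reached the field size
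\begin{equation}\label{eq:known}
O\bigl(\max\{N,m\}^{h}\bigr).
\end{equation}

For $r\geq h$, the improvements on~\eqref{eq:known} that we know of concern two extreme regimes. The first has very few repair sets. There, Dhar and Gopi~\cite{DG}, extending~\cite{HY}, obtained $O(n^{h+(m-1)(\delta-1)-\lceil h/m\rceil})$, and for $\delta=2$ a variant in~\cite{GG} gives $O(n^{\lceil h(1-1/q_0)\rceil})$, where $q_0$ is the least prime power above $m$. For $h=3$ and $m\geq 3$, neither exponent is below $3$. The second regime has very small repair sets. There, the exponent of $m$ was lowered to $h-1$ or less in~\cite{GHJY,MP22,LX}, at the cost of a factor exponential in $r$. In particular, Liu and Xing~\cite{LX} obtained $n^{h-2+1/(h-1)+o(1)}$, and $n^{3+o(1)}$ for $h=5$, provided that $r=o(\log n/\log\log n)$.

In the other direction, the field size must be $\Omega(nr^{\min\{\delta-1,h-2\}})$ when $m\geq h$~\cite{GGY}. This matches~\eqref{eq:known} when $m=\Theta(\sqrt n)$ and $h\leq\delta+1$. The recent survey~\cite{BG} lists this as the only case with $h\geq 3$ in which the optimal field size is known. It also identifies a constant number of repair sets and a small $h$ as the setting most relevant to practice. In that setting, the case $h=3$, $m\geq 3$ has remained between $\Omega(n^2)$ and $O(n^3)$.

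We close this gap, and we improve~\eqref{eq:known} in several other regimes. Our results are as follows; see also Table~\ref{tab:comp}.
\begin{enumerate}
\item For $h=3$ and every $\delta$, a field of size at most $16m^2n^2$ suffices. Hence the optimal field size is $\Theta(n^2)$ for each fixed $m\geq 3$, and it is $n^{2+o(1)}$ whenever $3\leq m\leq n^{o(1)}$ (Theorem~\ref{thm:three} and Corollary~\ref{cor:opt}).
\item For every $h\geq 2$ we give a construction that contains the main theorem of~\cite{CMST} as a special case. It lowers the field size from $O(m^h)$ to $O(Nm^{h-1})$ when $m=\Theta(N^{s+1})$ for a fixed integer $s\geq\lfloor h/2\rfloor$. It also extends the exponent $h-2+1/(h-1)$ of~\cite{LX} to the whole range $r=n^{o(1)}$, which was singled out in~\cite{GG} (Theorem~\ref{thm:general} and Corollary~\ref{cor:general}).
\item Together, the two constructions replace the bound $O(n^3)$ for $h=3$ by $O(n^{24/11})$, with no restriction on the other parameters (Corollary~\ref{cor:uniform}).
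\item For $h\geq 3$ and $m=2$, the field size must be $\Omega(n^{1+\min\{\delta-1,h-2\}/(h-1)})$ (Theorem~\ref{thm:lower}). The bound of~\cite{GGY} is at most linear in this case.
\end{enumerate}

\begin{table}[t]
\caption{Field sizes of MR codes with $m$ repair sets of size $N=r+\delta-1$, where $r\geq h$ and $h,\delta,u,j,s$ are constant integers}
\label{tab:comp}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
$h$ & Regime & Bound~\eqref{eq:known} of \cite{CMST,GG} & This paper & Ref.\\
\hline\hline
$3$ & $m\geq 3$ constant & $O(n^3)$ & $\Theta(n^2)$, order-optimal & Cor.~\ref{cor:opt}\\
\hline
$3$ & $m=\Theta(n^{1/(u+1)})$, $u\geq 3$ & $O(n^{3-3/(u+1)})$ & $O(n^2)$ & Cor.~\ref{cor:opt}\\
\hline
$3$ & $N=\Theta(n^{1/(2j+2)})$, $j\geq 1$ & $O(n^{3-3/(2j+2)})$ & $O(n^{3/2})$ & Cor.~\ref{cor:general}\\
\hline
$3$ & worst case over all $m$ & $O(n^3)$ & $O(n^{24/11})$ & Cor.~\ref{cor:uniform}\\
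\hline
$\geq 3$ & $m=\Theta(N^{s+1})$, $s\geq\lfloor h/2\rfloor$ & $O(m^h)$ & $O(Nm^{h-1})$ & Cor.~\ref{cor:general}\\
\hline
$\geq 3$ & $N=n^{o(1)}$ & $n^{h-o(1)}$ & $n^{h-2+1/(h-1)+o(1)}$ & Cor.~\ref{cor:general}\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:prelim} collects definitions and standard tools. Section~\ref{sec:cons} contains the two constructions, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:concl} compares the results with earlier ones and lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and use the convention $0^0=1$. An $[n,k,d]_q$ code is a linear code over $\F_q$ with length $n$, dimension $k$, and minimum Hamming distance $d$. Throughout, $m,r,h,\delta$ are positive integers with $\delta\geq 2$ and $h<mr$, and
\[
N\triangleq r+\delta-1,\qquad n\triangleq mN.
\]

\begin{definition}[\cite{BHH,GHJY}]
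Let $\cC\subseteq\F_q^n$ be a linear code of dimension $k=mr-h$ whose coordinates are partitioned into $m$ \emph{repair sets} of size $N$. It is an \emph{$(n,r,h,\delta,q)$-MR code} if its restriction to each repair set has minimum distance at least $\delta$, and deleting any $\delta-1$ coordinates from each repair set leaves an $[mr,k,h+1]_q$ code.
\end{definition}

We work with parity-check matrices of the form
\begin{equation}\label{eq:H}
H=\begin{pmatrix}
A_1&&\\
&\ddots&\\
&&A_m\\
B_1&\cdots&B_m
\end{pmatrix}
\end{equation}
over a finite field $\F$. Here $B_i\in\F^{h\times N}$ and $A_i\in\F^{(\delta-1)\times N}$, and any $\delta-1$ columns of $A_i$ are linearly independent. For $E\subseteq[N]$ with $|E|\geq\delta$, the space
\[
K_i(E)\triangleq\{c\in\F^N : A_ic=0,\ \supp(c)\subseteq E\}
\]
has dimension $|E|-\delta+1$. We call this number the \emph{excess} of $E$. A \emph{pattern} is a family $(E_i)_{i\in I}$ of such sets, where $I\subseteq[m]$, and its \emph{weight} is the sum of their excesses. The pattern is \emph{recoverable} if the map
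\[
\bigoplus_{i\in I}K_i(E_i)\to\F^h,\qquad (c_i)_{i\in I}\mapsto\sum_{i\in I}B_ic_i,
\]
is injective. Equivalently, no nonzero codeword is supported on the pattern. The following criterion is standard; see, e.g.,~\cite{GGY,LX}.

\begin{lemma}\label{lem:crit}
If every pattern of weight $h$ is recoverable, then~\eqref{eq:H} is a parity-check matrix of an MR code. Conversely, an MR code with $k\geq r$ has a parity-check matrix~\eqref{eq:H} for which every pattern of weight at most $h$ is recoverable.
\end{lemma}
\begin{IEEEproof}
The MDS condition in the definition says that any $k$ coordinates, at most $r$ from each repair set, form an information set. The complement of such a set consists of $\delta-1$ coordinates from each repair set and $h$ more. If all patterns of weight $h$ are recoverable, then $H$ is invertible on every such complement. Since $A_i$ ensures local distance at least $\delta$, the code is MR.

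Conversely, if $k\geq r$, any $r$ coordinates of a repair set extend to an information set. The restriction to the $i$th repair set is therefore an $[N,r,\delta]$ code. Let $A_i$ be its parity-check matrix, and complete these rows to a basis of the dual code. The complement of a pattern of weight at most $h$ contains an information set, so the pattern is recoverable.
\end{IEEEproof}

\begin{lemma}[{\cite[Theorem I.1]{GGY}}]\label{lem:GGY}
For constants $h\geq 2$ and $\delta$, every $(n,r,h,\delta,q)$-MR code with $m\geq 2$ satisfies $q=\Omega(nr^{\varepsilon})$, where
\[
\varepsilon=\frac{\min\{\delta-1,\;h-2\lceil h/m\rceil\}}{\lceil h/m\rceil}.
\]
In particular, $q=\Omega(nr)=\Omega(n^2/m)$ if $h=3$ and $m\geq 3$.
\end{lemma}

Following~\cite{CMST}, we call a family of MR codes \emph{order-optimal} if it meets this bound up to a constant factor.

\subsection{Vandermonde Local Checks}

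Both constructions start from the split Vandermonde matrix used in~\cite{CMST,GG}. Given distinct $\alpha_1,\dots,\alpha_N\in\F_q$, let
\begin{equation}\label{eq:P}
P_1\triangleq\bigl(\alpha_j^{\,i}\bigr)_{0\leq i\leq\delta-2,\ j\in[N]},\qquad
P_2\triangleq\bigl(\alpha_j^{\,i}\bigr)_{\delta-1\leq i\leq\delta+h-2,\ j\in[N]}.
\end{equation}
When $A_i=P_1$ and $\F\supseteq\F_q$, we write $K(E)$ for $K_i(E)$.

\begin{lemma}\label{lem:vand}
Let $E\subseteq[N]$ have excess $e$, where $1\leq e\leq h$. There is a matrix $C_E\in\F_q^{N\times e}$ whose columns form a basis of $K(E)$, such that the first $e$ rows of
\[
W_E\triangleq P_2C_E\in\F_q^{h\times e}
\]
form the identity matrix. If $e=1$ and $h\geq 2$, then the second entry of $W_E$ is $\sum_{j\in E}\alpha_j$.
\end{lemma}
\begin{IEEEproof}
Restricted to $E$, the rows of $P_1$ followed by the first $e$ rows of $P_2$ form an invertible Vandermonde matrix. Let $C_E$ consist of the last $e$ columns of its inverse, padded with zeros outside $E$. Then $P_1C_E=0$ and the first $e$ rows of $P_2C_E$ form the identity. So the columns of $C_E$ are $e$ independent vectors in the $e$-dimensional space $K(E)$.

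Now let $e=1$, so that $|E|=\delta$. Write $C_E=(c_j)_{j\in[N]}$ and $\sigma=\sum_{j\in E}\alpha_j$. The polynomial $f(x)=\prod_{j\in E}(x-\alpha_j)$ equals $x^\delta-\sigma x^{\delta-1}$ plus terms of degree at most $\delta-2$. Since $P_1C_E=0$,
\[
0=\sum_{j\in E}c_jf(\alpha_j)=\sum_{j\in E}c_j\alpha_j^{\delta}-\sigma\sum_{j\in E}c_j\alpha_j^{\delta-1}=\sum_{j\in E}c_j\alpha_j^{\delta}-\sigma,
\]
as claimed.
\end{IEEEproof}

\subsection{Linearized Reed-Solomon Codes}

Let $\gamma$ be a primitive element of $\F_{q^M}$. For $0\leq\ell\leq q-2$, define the $\F_q$-linear map
\[
D_\ell:\F_{q^M}\to\F_{q^M}^h,\qquad
D_\ell(\beta)\triangleq\Bigl(\beta^{q^i}\gamma^{\ell(q^i-1)/(q-1)}\Bigr)_{0\leq i\leq h-1}.
\]
Vectors of this form are the columns of a generator matrix of a linearized Reed-Solomon code. We need one known property of them, and we include its short proof.

\begin{lemma}[\cite{Lam,MP18}; see also~\cite{MP22}]\label{lem:LRS}
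For $0\leq\ell\leq q-2$, let $\mathcal{B}_\ell\subseteq\F_{q^M}$ be linearly independent over $\F_q$, and suppose that $\sum_\ell|\mathcal{B}_\ell|=h$. Then the $h$ vectors $D_\ell(\beta)$, with $0\leq\ell\leq q-2$ and $\beta\in\mathcal{B}_\ell$, are linearly independent over $\F_{q^M}$.
\end{lemma}
\begin{IEEEproof}
Choose $\xi$ in an extension field with $\xi^{q-1}=\gamma$. Then $\xi^\ell D_\ell(\beta)=((\xi^\ell\beta)^{q^i})_{0\leq i\leq h-1}$. By the Moore determinant criterion~\cite[Lemma 3.51]{LN}, it suffices to show that the $h$ elements $\xi^\ell\beta$ are independent over $\F_q$. The $\F_q$-linear map $x\mapsto x^{q^M}$ multiplies $\xi^\ell\beta$ by $\nu^\ell$, where $\nu=\gamma^{(q^M-1)/(q-1)}$ is a primitive element of $\F_q$. The sets $\xi^\ell\mathcal{B}_\ell$ thus lie in different eigenspaces, and each of them is independent.
\end{IEEEproof}

\section{Code Constructions}\label{sec:cons}

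\subsection{Three Global Parities}

For $h=3$, the constructions of~\cite{GGY,CMST,GG} use a cubic extension of the field that carries the local checks. We show that a quadratic extension is enough. As in~\cite{GGY}, only one global check has entries outside the base field, so each relevant determinant has the form $\Delta_0+\theta\Delta_1$ with $\Delta_0,\Delta_1$ in the base field. We arrange that $\Delta_1$ depends on the erased positions only through sums of evaluation points, and we remove these sums with a trace map. Geometrically, the last step lifts an arc of a subplane through the trace, a device of Korchm\'aros and Mazzocca~\cite{KM}.

Let $q_0$ be a prime power. Suppose that $m\leq q_0$, or that $q_0$ is even and $m\leq q_0+1$. Choose $(x_i,y_i,z_i)\in\F_{q_0}^3$, $i\in[m]$, to be distinct vectors from the list
\[
(1,\zeta^2,\zeta)\quad(\zeta\in\F_{q_0}),\qquad\text{together with }(0,0,1)\text{ if $q_0$ is even}.
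\]
These vectors have two properties:
\begin{itemize}
\item[(a)] any two of the pairs $(x_i,z_i)$ are linearly independent, and none is zero;
\item[(b)] any three of the triples $(x_i,y_i,z_i)$ are linearly independent.
\end{itemize}
Property (a) is immediate. The determinant in (b) is, up to sign, a Vandermonde determinant unless $(0,0,1)$ is involved. In that case $q_0$ is even, and it equals $\zeta^2+\zeta'^2=(\zeta+\zeta')^2\neq 0$.

\begin{construction}\label{cons:three}
Let $h=3$, $u\geq 1$, $q=q_0^{u+1}$, and $N\leq q_0^u$. Let $\Tr:\F_q\to\F_{q_0}$ be the trace map, whose kernel has $q_0^u$ elements. Choose distinct $\alpha_1,\dots,\alpha_N\in\ker\Tr$, and form $P_1,P_2$ as in~\eqref{eq:P}. Fix
\[
\tau\in\F_q\text{ with }\Tr(\tau)=1,\qquad \omega\in\F_q\setminus\F_{q_0},\qquad \theta\in\F_{q^2}\setminus\F_q.
\]
Let $\cC$ be the code over $\F_{q^2}$ with parity-check matrix~\eqref{eq:H}, where
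\[
A_i=P_1,\qquad B_i=T_iP_2,\qquad
T_i\triangleq\begin{pmatrix}
x_i+\omega z_i&0&0\\
\tau y_i&1&0\\
\theta z_i&0&1
\end{pmatrix}.
\]
\end{construction}

\begin{theorem}\label{thm:three}
Let $q_0$ be a prime power and let $u\geq 1$. Suppose that $r+\delta-1\leq q_0^u$, and that $m\leq q_0$ (or $m\leq q_0+1$ if $q_0$ is even). Then Construction~\ref{cons:three} gives an $(n,r,3,\delta,q_0^{2u+2})$-MR code.
\end{theorem}
\begin{IEEEproof}
Let $(E_i)_{i\in I}$ be a pattern of weight $3$. By Lemmas~\ref{lem:crit} and~\ref{lem:vand}, it suffices to show that the $3\times 3$ matrix $G$ formed by the blocks
\[
B_iC_{E_i}=T_iW_{E_i},\qquad i\in I,
\]
is invertible. Below, $*$ denotes an unspecified element of $\F_q$. There are three cases.

\emph{Case 1: one repair set $i$, with excess $3$.} Here $W_{E_i}$ is the identity, so $\det G=x_i+\omega z_i$. This is nonzero because $(x_i,z_i)\in\F_{q_0}^2\setminus\{0\}$ and $\omega\notin\F_{q_0}$.

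\emph{Case 2: two repair sets $i,j$, with excesses $2$ and $1$.} By Lemma~\ref{lem:vand},
\[
G=\begin{pmatrix}
x_i+\omega z_i&0&x_j+\omega z_j\\
*&1&*\\
\theta z_i+*&*&\theta z_j+*
\end{pmatrix}.
\]
Linearity in the last row gives $\det G=\Delta_0+\theta\Delta_1$ with $\Delta_0,\Delta_1\in\F_q$, where
\[
\Delta_1=\det\begin{pmatrix}
x_i+\omega z_i&0&x_j+\omega z_j\\
*&1&*\\
z_i&0&z_j
\end{pmatrix}=x_iz_j-x_jz_i.
\]
This is nonzero by (a). Since $\theta\notin\F_q$, we get $\det G\neq 0$.

\emph{Case 3: three repair sets $i,j,l$, each with excess $1$.} Let $\sigma_i$ be the sum of the evaluation points indexed by $E_i$, and define $\sigma_j,\sigma_l$ in the same way. All three lie in $\ker\Tr$. By Lemma~\ref{lem:vand}, $W_{E_i}=(1,\sigma_i,*)^\top$, and likewise for $j$ and $l$. Hence
\[
G=\begin{pmatrix}
x_i+\omega z_i&x_j+\omega z_j&x_l+\omega z_l\\
\tau y_i+\sigma_i&\tau y_j+\sigma_j&\tau y_l+\sigma_l\\
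\theta z_i+*&\theta z_j+*&\theta z_l+*
\end{pmatrix}.
\]
Again $\det G=\Delta_0+\theta\Delta_1$ with $\Delta_0,\Delta_1\in\F_q$, where $\Delta_1$ is obtained by replacing the last row with $(z_i,z_j,z_l)$. Subtracting $\omega$ times this row from the first row gives
\[
\Delta_1=\det\begin{pmatrix}
x_i&x_j&x_l\\
\tau y_i+\sigma_i&\tau y_j+\sigma_j&\tau y_l+\sigma_l\\
z_i&z_j&z_l
\end{pmatrix}.
\]
The cofactors of the middle row lie in $\F_{q_0}$, and $\Tr$ is $\F_{q_0}$-linear. Expanding along that row, we find
\[
\Tr(\Delta_1)=\det\begin{pmatrix}
x_i&x_j&x_l\\
y_i&y_j&y_l\\
z_i&z_j&z_l
\end{pmatrix},
\]
which is nonzero by (b). Thus $\Delta_1\neq 0$, and so $\det G\neq 0$.
\end{IEEEproof}

\begin{corollary}\label{cor:opt}
Let $h=3$. For all $m,r,\delta$ and every integer $u\geq 1$, there is an MR code over a field of characteristic $2$ with at most
\begin{equation}\label{eq:three}
\min\Bigl\{16m^2n^2,\ \bigl(2\max\{m,N^{1/u}\}\bigr)^{2u+2}\Bigr\}
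\end{equation}
elements. Consequently, for constant $\delta$, the smallest $q$ for which an $(n,r,3,\delta,q)$-MR code exists is
\begin{enumerate}
\item $\Theta(n^2)$, if $m\geq 3$ is constant;
\item $n^{2+o(1)}$, if $3\leq m\leq n^{o(1)}$;
\item $O(n^2)$, if $m=\Theta(n^{1/(u+1)})$ for a constant integer $u\geq 1$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For the first bound in~\eqref{eq:three}, let $q_0$ be the least power of $2$ with $q_0\geq\max\{m,2\}$, so that $q_0\leq 2m$. Let $u'\geq 1$ be the least integer with $q_0^{u'}\geq N$. Theorem~\ref{thm:three} gives the field size
\[
q_0^{2u'+2}\leq q_0^4N^2\leq 16m^4N^2=16m^2n^2.
\]
For the second bound, apply Theorem~\ref{thm:three} with the given $u$, taking $q_0$ to be the least power of $2$ with $q_0\geq\max\{m,N^{1/u}\}$. Items 1 and 2 follow from the first bound and Lemma~\ref{lem:GGY}. Item 3 follows from the second bound.
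\end{IEEEproof}

\begin{example}
Take $q_0=2$, $u=3$, $m=3$, $N=8$, and $\delta=3$. Let $\omega\in\F_{16}$ satisfy $\omega^4=\omega+1$. Then $\ker\Tr$ is spanned by $1,\omega,\omega^2$, and we may take $\tau=\omega^3$. Index each repair set by $\alpha\in\ker\Tr$. The local column at $\alpha$ is $(1,\alpha)^\top$, and the global columns in the three repair sets are
\[
\begin{pmatrix}\alpha^2\\ \alpha^3\\ \alpha^4\end{pmatrix},\qquad
\begin{pmatrix}(1+\omega)\alpha^2\\ \omega^3\alpha^2+\alpha^3\\ \theta\alpha^2+\alpha^4\end{pmatrix},\qquad
\begin{pmatrix}\omega\alpha^2\\ \alpha^3\\ \theta\alpha^2+\alpha^4\end{pmatrix},
\]
where $\theta\in\F_{256}\setminus\F_{16}$. This is a $(24,6,3,3,256)$-MR code, so each symbol is one byte. The constructions of~\cite{CMST,GG} need at least $8^3=512$ field elements for these parameters.
\end{example}

\subsection{Any Number of Global Parities}

In~\cite{CMST,GG}, each map $D_\ell$ serves a single repair set, which forces $q>m$. Mart\'inez-Pe\~nas~\cite{MP22} lets many repair sets share one map, by giving them $r$-dimensional subspaces any $h$ of which form a direct sum. Liu and Xing~\cite{LX} use such systems of subspaces with Moore matrices, and also have a variant in which the dimension does not grow with $r$.

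We combine this sharing with the matrix $P_2$. A direct combination would need subspaces of dimension $h$. The new observation is that dimension $\lfloor h/2\rfloor$ is enough. A pattern has at most one repair set whose excess is above $h/2$, so all repair sets can use a common space for their remaining coordinates. This is what allows the gain to start at $m\approx N^{h/2}$ rather than $m\approx N^{h}$.

For the rest of this section, let $h\geq 2$ and $b\triangleq\lfloor h/2\rfloor$.

\begin{definition}[cf.~\cite{MP22,LX}]
An \emph{$(L,\rho)_q$-system} is a list of $\F_q$-linear maps $\psi_1,\dots,\psi_L:\F_q^b\to\F_q^\rho$ with the following property. If $J\subseteq[L]$, $|J|\leq h$, and $\sum_{t\in J}\psi_t(v_t)=0$, then $v_t=0$ for all $t\in J$.
\end{definition}

\begin{construction}\label{cons:general}
Let $q\geq N$, and form $P_1,P_2$ over $\F_q$ as in~\eqref{eq:P}. Take an $(L,\rho)_q$-system and set $M=\rho+h-b$. Identify $\F_{q^M}$ with $\F_q^\rho\times\F_q^{h-b}$ as a vector space over $\F_q$. Write $v\in\F_q^h$ as $(v',v'')$, where $v'$ consists of the first $b$ coordinates, and define
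\[
\phi_t:\F_q^h\to\F_{q^M},\qquad \phi_t(v)\triangleq\bigl(\psi_t(v'),v''\bigr),\qquad t\in[L].
\]
For $m\leq(q-1)L$, label the repair sets by distinct pairs $(\ell,t)$ with $0\leq\ell\leq q-2$ and $t\in[L]$. Let $\cC$ be the code over $\F_{q^M}$ with parity-check matrix~\eqref{eq:H}, where $A_{(\ell,t)}=P_1$, and $B_{(\ell,t)}$ is obtained by applying $D_\ell\circ\phi_t$ to each column of $P_2$.
\end{construction}

\begin{theorem}\label{thm:general}
Let $q\geq r+\delta-1$, and suppose that an $(L,\rho)_q$-system exists. For $m\leq(q-1)L$, Construction~\ref{cons:general} gives an $(n,r,h,\delta,q^{\rho+\lceil h/2\rceil})$-MR code.
\end{theorem}
\begin{IEEEproof}
Consider a pattern $(E_{\ell,t})_{(\ell,t)\in I}$ of weight $h$. The matrix $C_{E_{\ell,t}}$ has entries in $\F_q$, and $D_\ell\circ\phi_t$ is $\F_q$-linear. The columns of $B_{(\ell,t)}C_{E_{\ell,t}}$ are therefore the vectors $D_\ell(\phi_t(w))$, where $w$ runs over the columns of $W_{E_{\ell,t}}$. By Lemma~\ref{lem:crit}, we must show that the $h$ vectors obtained in this way are independent. By Lemma~\ref{lem:LRS}, it suffices to show that, for each fixed $\ell$, the corresponding elements $\phi_t(w)$ are independent over $\F_q$.

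Fix $\ell$, let $J=\{t:(\ell,t)\in I\}$, and let $e_t$ be the excess of $E_{\ell,t}$. Then $|J|\leq\sum_{t\in J}e_t\leq h$. A linear relation among the elements in question has the form
\[
\sum_{t\in J}\phi_t(v_t)=0,\qquad v_t=W_{E_{\ell,t}}\lambda_t,\qquad\lambda_t\in\F_q^{e_t}.
\]
By Lemma~\ref{lem:vand}, the first $e_t$ coordinates of $v_t$ are $\lambda_t$. The relation splits into
\begin{equation}\label{eq:split}
\sum_{t\in J}\psi_t(v_t')=0\qquad\text{and}\qquad\sum_{t\in J}v_t''=0.
\end{equation}
The first equation gives $v'_t=0$ for all $t\in J$. If $e_t\leq b$, this forces $\lambda_t=0$, and hence $v_t=0$. Since $2(b+1)>h$, at most one index $t$ has $e_t>b$. For that index, the second equation in~\eqref{eq:split} now reads $v''_t=0$. So $v_t=0$ and $\lambda_t=0$ here as well, and the relation is trivial.
\end{IEEEproof}

The identity map is a $(1,b)_q$-system. With this choice, Theorem~\ref{thm:general} gives MR codes over $\F_{q^h}$ for $q\geq\max\{N,m+1\}$, which recovers the main theorem of~\cite{CMST}. Larger systems come from linear codes. Let $g_1,\dots,g_L\in\F_{q^b}^{\rho_0}$ be the columns of a parity-check matrix of a code over $\F_{q^b}$ with minimum distance at least $h+1$. After identifying $\F_q^b$ with $\F_{q^b}$, the maps
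\begin{equation}\label{eq:codesys}
\psi_t(v)=v\,g_t,\qquad t\in[L],
\end{equation}
form an $(L,b\rho_0)_q$-system. As in~\cite{LX}, we apply this to the codes of Yekhanin and Dumer.

\begin{lemma}[{\cite[Theorem 5]{YD}}]\label{lem:YD}
Let $h\geq 3$, let $u>(h-2)!$ be a prime, and let $\F_Q$ have characteristic greater than $h-2$. There is a linear code over $\F_Q$ with length $Q^u$, minimum distance at least $h+1$, and redundancy at most $(h-2)u+\lceil u/(h-1)\rceil+1$.
\end{lemma}

\begin{corollary}\label{cor:general}
For constant $h\geq 3$, MR codes exist over fields of the following sizes.
\begin{enumerate}
\item For each constant integer $s\geq\lfloor h/2\rfloor$, in characteristic $2$,
\[
O\bigl(\max\{N,m^{1/(s+1)}\}^{(h-1)s+h}\bigr).
\]
This is $O(m^{h-1+1/(s+1)})$ if $m\geq N^{s+1}$, and $O(Nm^{h-1})$ if $m=\Theta(N^{s+1})$.
\item For $h=3$ and each constant integer $j\geq 0$, in characteristic $2$,
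\[
O\bigl(\max\{N,m^{1/(2j+1)}\}^{3j+3}\bigr).
\]
This is $O(n^{3/2})$ if $N=\Theta(n^{1/(2j+2)})$.
\item For each constant $\epsilon>0$,
\[
O\bigl(m^{h-2+1/(h-1)+\epsilon}\bigr),
\]
provided that $N\leq m^{\eta}$, where $\eta>0$ depends only on $h$ and $\epsilon$. In particular, the field size $n^{h-2+1/(h-1)+o(1)}$ suffices whenever $N=n^{o(1)}$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
In each case we exhibit a system with $L=q^d$ for a constant $d$. Since $q-1\geq q/2$, Theorem~\ref{thm:general} then applies as soon as $q\geq\max\{N,(2m)^{1/(d+1)}\}$. In items 1 and 2, we take $q$ to be the least such power of $2$. In item 3, we take the least such prime that is also at least $h$. In all cases $q=O(\max\{N,m^{1/(d+1)}\})$, and the field size is $q^M$ with $M=\rho+h-b$.

1) Fix an injective $\F_q$-linear map $\iota:\F_q^b\to\F_{q^s}$. For $z\in\F_{q^s}$, put
\[
\psi_z(v)=\bigl(v,\ \iota(v)z,\ \dots,\ \iota(v)z^{h-1}\bigr)\in\F_q^b\times\F_{q^s}^{h-1}.
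\]
A relation $\sum_{z\in J}\psi_z(v_z)=0$ gives $\sum_{z\in J}\iota(v_z)z^i=0$ for $0\leq i\leq h-1$. If $|J|\leq h$, this Vandermonde system forces every $v_z$ to vanish. We have a system with $d=s$ and $\rho=b+(h-1)s$, so $M=(h-1)s+h$.

2) Here $b=1$, and we use the classical product of elliptic quadrics. Let $f$ be a quadratic form on $\F_q^2$ that vanishes only at $0$, such as the norm form of $\F_{q^2}$. For $p=(p_1,\dots,p_j)\in(\F_q^2)^j$, put
\[
g_p=\bigl(1,\ p_1,\dots,p_j,\ f(p_1),\dots,f(p_j)\bigr)\in\F_q^{3j+1}.
\]
These vectors are distinct and have first coordinate $1$, so any two are independent. Suppose that three are dependent. They then lie on an affine line, and their indices are $p$, $p+w$, and $p+\lambda w$, with $w\neq 0$ and $\lambda\notin\{0,1\}$. For each $i$, the polynomial $f(p_i+Xw_i)$ has degree at most $2$ and agrees with a polynomial of degree at most $1$ at $X=0,1,\lambda$. Its quadratic coefficient $f(w_i)$ is therefore zero. This gives $w=0$, a contradiction. By~\eqref{eq:codesys}, we have a system with $d=2j$ and $\rho=3j+1$, so $M=3j+3$.

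3) Put $\kappa=h-2+1/(h-1)$, and fix a prime $u>(h-2)!$ with $2h/(bu+1)\leq\epsilon$. Lemma~\ref{lem:YD} with $Q=q^b$, together with~\eqref{eq:codesys}, gives a system with $d=bu$ and $\rho\leq b(\kappa u+2)$. Hence $M\leq\kappa(bu+1)+2h$. Set $\eta=1/(bu+1)$. If $N\leq m^\eta$, then $q=O(m^\eta)$, and so $q^M=O(m^{\kappa+\epsilon})$.
\end{IEEEproof}

For $h=3$, the two constructions cover complementary ranges of $m$.

\begin{corollary}\label{cor:uniform}
For all $m,r,\delta$, there is an $(n,r,3,\delta,q)$-MR code in characteristic $2$ with $q=O(n^{24/11})$. If $m\geq n^{1/3}$, then $q=O(n^2)$ suffices. The implied constants are absolute.
\end{corollary}
\begin{IEEEproof}
If $m\geq n^{2/3}$, then $\max\{N,m^{1/3}\}\leq n^{1/3}$, and item 2 of Corollary~\ref{cor:general} with $j=1$ gives $O(n^2)$. If $n^{1/3}\leq m\leq n^{2/3}$, then $\max\{N,m\}\leq n^{2/3}$, and $j=0$ gives $O(n^2)$.

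Otherwise, $n^{(i-1)/11}\leq m\leq n^{i/11}$ for some $i\in\{1,2,3,4\}$. The integer $u=12/i-1$ then satisfies $N\leq n^{(12-i)/11}=(n^{i/11})^u$. The second bound in~\eqref{eq:three} is thus at most $(2n^{i/11})^{24/i}=O(n^{24/11})$.
\end{IEEEproof}

\section{A Lower Bound for Few Repair Sets}\label{sec:lower}

For $m=2$, the exponent $\varepsilon$ in Lemma~\ref{lem:GGY} is at most zero, so that lemma leaves room for fields of linear size. We now rule this out for every $h\geq 3$. The use of a random hyperplane and the variance estimate below come from~\cite{GGY}. We add a count of the higher-dimensional subspaces that one repair set contributes to the hyperplane.

\begin{theorem}\label{thm:lower}
Let $h\geq 3$ and $\delta\geq 2$ be constants, let $m\geq 2$, and put $t=\min\{m,h\}$. Every $(n,r,h,\delta,q)$-MR code satisfies
\[
q=\Omega\Bigl(r^{\,1+\frac{\min\{\delta-1,\,h-2\}}{h-t+1}}\Bigr).
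\]
\end{theorem}
\begin{IEEEproof}
We may assume that $r\geq h$. Then $k\geq r$, and Lemma~\ref{lem:crit} provides a parity-check matrix~\eqref{eq:H} for which all patterns of weight at most $h$ are recoverable. Put
\[
a=\min\{\delta-1,h-2\},\qquad e=h-t+1,
\]
so that $1\leq e\leq h-1$. Fix $Z\subseteq[N]$ with $|Z|=\delta-1-a$, and let $R=[N]\setminus Z$, so that $|R|=r+a$. For $i\in[t]$ and $J\subseteq R$ with $a<|J|\leq a+h$, define
\[
V_i(J)\triangleq B_iK_i(Z\cup J)\subseteq\F_q^h.
\]
The set $Z\cup J$ has excess $|J|-a\leq h$, so $\dim V_i(J)=|J|-a$.

\emph{Step 1: one-dimensional subspaces in a random hyperplane.} For fixed $i$, the spaces $V_i(J)$ with $|J|=a+1$ are distinct. Indeed, $K_i(Z\cup J)$ is spanned by a vector whose support is exactly $Z\cup J$. For two such sets $J_1\neq J_2$, the set $Z\cup J_1\cup J_2$ has excess at most $a+2\leq h$, so $B_i$ is injective on $K_i(Z\cup J_1\cup J_2)$.

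Let $\Lambda$ be a uniformly random subspace of $\F_q^h$ of dimension $h-1$. It contains a given $d$-dimensional subspace with probability $\pi_d=(q^{h-d}-1)/(q^h-1)$. Let $X_i$ count the sets $J\subseteq R$ with $|J|=a+1$ and $V_i(J)\subseteq\Lambda$. Each $X_i$ has mean $\mu=\binom{r+a}{a+1}\pi_1$. Since $\pi_2\leq\pi_1^2$, we have $\Var(X_i)\leq\mu$, and Chebyshev's inequality gives $\Pr[X_i=0]\leq 1/\mu$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\E\bigl[X_t\one_{\{X_i=0\}}\bigr]\leq\mu\Pr[X_i=0]+\sqrt{\Var(X_t)\Pr[X_i=0]}\leq 2.
\end{equation}

\emph{Step 2: $e$-dimensional subspaces.} Let $Y$ count the pairs $J\subseteq J'\subseteq R$ with $|J|=a+1$, $|J'|=a+e$, and $V_t(J')\subseteq\Lambda$. We claim that, for every $\Lambda$,
\begin{equation}\label{eq:Y}
Y\leq 2^{h-2}X_t\sum_{i=1}^{t-1}\one_{\{X_i=0\}}.
\end{equation}
If $Y>0$, then $X_i=0$ for some $i<t$. Otherwise a pattern of weight $e+(t-1)=h$ would have its image inside $\Lambda$, and would not be recoverable. It remains to show that $Y\leq 2^{h-2}X_t$.

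Every $J$ that occurs in a counted pair satisfies $V_t(J)\subseteq\Lambda$, so there are at most $X_t$ such sets. Fix one, and let
\[
S=\{y\in R\setminus J: V_t(J\cup\{y\})\subseteq\Lambda\}.
\]
Every $J'$ paired with $J$ satisfies $J'\setminus J\subseteq S$, so it suffices to prove that $|S|\leq h-2$. Suppose that $S'\subseteq S$ has size $h-1$. Take a nonzero vector of $K_t(Z\cup J)$ and, for each $y\in S'$, a vector of $K_t(Z\cup J\cup\{y\})$ that is nonzero at $y$. These $h$ vectors are independent, so they span $K_t(Z\cup J\cup S')$. All of them are mapped into $\Lambda$ by $B_t$. This contradicts $\dim V_t(J\cup S')=h$, and proves~\eqref{eq:Y}.

\emph{Step 3: comparing expectations.} By~\eqref{eq:CS} and~\eqref{eq:Y},
\[
\binom{r+a}{a+1}\binom{r-1}{e-1}\pi_e=\E[Y]\leq 2^{h-1}(t-1).
\]
Since $e\leq h-1$, we have $\pi_e\geq q^{-e}/2$. Therefore $q^e=\Omega(r^{a+e})$, which is the claimed bound.
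\end{IEEEproof}

\section{Concluding Remarks}\label{sec:concl}

Construction~\ref{cons:three} determines the order of the smallest field for three global parities and any fixed number $m\geq 3$ of repair sets. The answer is $\Theta(n^2)$ for every constant $\delta$, and it is attained in characteristic $2$. The comparison table of~\cite{CMST} marks the bound of~\cite{GHJY} as order-optimal for $\delta=2$, $h=3$, and constant $m$. That bound, however, treats $r$ as a constant. Its fields have at least $2^r$ elements, so it is exponential in $n$ when $m$ is fixed.

For $h=3$ and $m=2$, Corollary~\ref{cor:opt} and Theorem~\ref{thm:lower} place the optimal field size between $\Omega(n^{3/2})$ and $O(n^2)$. The upper bound was already known for $\delta=2$~\cite{GG,DG}. We do not know which of the two exponents is closer to the truth. We also do not know whether $O(n^2)$ is achievable for $h=3$ and all $m$. The exponent $24/11$ arises only because Construction~\ref{cons:three} needs a subfield of size about $m$.

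For $h\geq 4$, Construction~\ref{cons:general} improves~\eqref{eq:known} when there are many repair sets, but it does not meet Lemma~\ref{lem:GGY}. For constant $r$ it does not improve the exponents of~\cite{LX}. Better linear codes of fixed distance would give better systems through~\eqref{eq:codesys}. The recent codes of Yekhanin~\cite{Yek} have lower redundancy than those of Lemma~\ref{lem:YD}, but they are nonlinear and cannot be used in this way. Finally, our constructions give no gain for $h\geq 4$ and $m\leq N^{h/2}$. In particular, for $4\leq h\leq\delta+1$ and fixed $m\geq h$, the optimal field size remains between $\Omega(n^{h-1})$ and $O(n^h)$.

\end{document}
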